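# The classification of type Q Kac–Moody algebras of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherman and Silberberg introduced type Q Kac–Moody (QKM) superalgebras and gave a classification in finite growth. We classify them with no growth hypothesis. A large new family appears, attached to symmetrizable Cartan matrices of matrix rank three and arbitrary size. It gives simple Lie superalgebras and answers a question of Sherman and Silberberg in the negative. We also correct the finite-growth list and realize all its non-Takiff members explicitly.

## 1. Known results and new results

We work over $\mathbb C$; definitions are recalled in §2. A QKM algebra $\mathfrak g$ has simple root spaces $\mathfrak g_{\alpha_i}=\langle e_i,E_i\rangle$ of dimension $(1|1)$, even coroots $h_i$, and odd coroots $H_i$, for $1\le i\le n$. They define matrices $A,X,Y$ by
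$$a_{ij}=\alpha_j(h_i),\qquad [H_i,e_j]=x_{ij}E_j,\qquad [H_i,E_j]=y_{ij}e_j .$$
An edge $ij$ of the Dynkin diagram is *$X$-coupled* if $x_{ij}=x_{ji}=0$, *$Y$-coupled* if $y_{ij}=y_{ji}=0$, and *uncoupled* otherwise. Throughout, the diagram is connected and $n\ge2$.

### Previous results

The best previous results known to me are those of Sherman and Silberberg [SS, Theorems 1.1–1.5].

- In finite growth, all edges have the same coupling type.
- If $Y=0$, then, regardless of growth, $\mathfrak g$ comes from a Kac–Moody superalgebra $\mathfrak s$ by the Takiff construction $\mathfrak s\otimes\mathbb C[\xi]$, with $\xi$ odd.
- There are at most three completely $X$-coupled cases: $\mathfrak q^X(A_1^{(1)})$, $\mathfrak q^X(A_2^{(2)})$ and $\mathfrak q^X_\bullet(A_2^{(2)})$. Realizing them was left open.
- A completely uncoupled algebra of finite growth has a diagram of type $A_n$ or $A_{n-1}^{(1)}$.
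- Type $A_1^{(1)}$ gives two uncoupled algebras $\mathfrak q^\pm_{(2,2)}$. Their identification with superconformal algebras was announced without proof.

They ask [SS, §10.1] whether the only other completely uncoupled diagrams are those with $n=2$ and $a_{12},a_{21}\le-2$.

### The classification

The *core* $\mathfrak g^\circ$ is the subalgebra generated by the root spaces, modulo its centre. Passing to the core changes only the Cartan subalgebra. Two QKM algebras with numbered simple roots are *equivalent* if their cores are isomorphic as superalgebras graded by the root lattice.

Give the space of binary quadratic forms the symmetric bilinear form for which $(q,q)$ is the discriminant of $q$. A *quadratic realization* of $A$ is a tuple of nondegenerate binary forms $q_i$ with
$$a_{ij}=2(q_i,q_j)/(q_i,q_i).$$
A symmetrizable $A$ of matrix rank $3$ has exactly one quadratic realization up to $GL_2$ (§5.3).

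A *marking* chooses a zero $\ell_i\in\mathbb P^1$ of each $q_i$. Factor $q_i=x_iy_i$ into linear forms with $y_i(\ell_i)=0$, and put $d_i=\det(x_i,y_i)$. The two choices of $\ell_i$ give the two square roots $d_i$ of $(q_i,q_i)$. The marking is *admissible* if
$$a_{ij}=-1\quad\Longrightarrow\quad \ell_i=\ell_j\ \text{ or }\ d_i=d_j .$$

**Theorem A.** In a QKM algebra with $Y\neq0$, all simple roots have type $Tak(\mathfrak{sl}(2))$, so $A$ is a generalized Cartan matrix. The equivalence classes of such algebras are exactly the following.

- **(a)** $A$ has type $A_n$: one class. $A$ has type $A_{n-1}^{(1)}$ with $n\ge3$: two classes.
- **(b)** $n=2$ and $a_{12},a_{21}\le-2$: two classes if $a_{12}a_{21}>4$, and four classes (three up to renumbering) if $a_{12}a_{21}=4$.
- **(c)** $n\geq3$, and $A$ is any symmetrizable generalized Cartan matrix of matrix rank $3$ with no zero entry: one class for each admissible marking. In particular, there are exactly $2^n$ classes if no entry equals $-1$.

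The core is simple in case (c), and in case (b) when $a_{12}a_{21}>4$.

Together with the known case $Y=0$, this covers all QKM algebras with connected diagram and $n\ge 2$.

**Corollary B.** The Cartan matrices of completely uncoupled QKM algebras are exactly those in (a), those in (b), and those in (c) for which $a_{ij}=-1$ implies $a_{ji}=-1$.

For every $n\ge3$, the matrix $a_{ij}=2-4(i-j)^2$ carries a completely uncoupled QKM algebra. It also carries one with both $Y$-coupled and uncoupled edges.

Thus the question of [SS] has a negative answer, and their coupling trichotomy fails in infinite growth.

For the finite-growth case, let $\sigma$ be the involution $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}d&c\\b&a\end{smallmatrix}\right)$ of $\mathfrak{psl}(n|n)$. Put
$$\mathcal L_n=\bigoplus_{r\in\mathbb Z}\{g\in\mathfrak{psl}(n|n):\sigma g=(-1)^rg\}\otimes t^r .$$
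For a cyclic diagram with $n\geq3$, put $\eta=\prod_{i\in\mathbb Z/n}(-x_{i,i+1})$.

**Theorem C.** The finite-growth classes with $Y\ne0$, and their cores, are as follows.

| Type of $A$ | Class | Core |
|---|---|---|
| $A_n$ | unique | $\mathfrak{psq}(n+1)$ |
| $A_{n-1}^{(1)}$, $n\ge3$ | $\eta=1$ | $\mathfrak{psq}(n)\otimes\mathbb C[t^{\pm1}]$ |
| $A_{n-1}^{(1)}$, $n\ge3$ | $\eta=-1$ | $\mathcal L_n$ |
| $A_1^{(1)}$ | $x_{12}=x_{21}=0$ | $\mathcal L_2$ |
| $A_1^{(1)}$ | $x_{12}x_{21}=4$ | Ramond contact algebra $K(3)$ |
| $A_1^{(1)}$ | exactly one of $x_{12},x_{21}$ is $0$ | twisted contact algebra $K^{(2)}(4)$ |

This corrects [SS] in two places.

1. The family $\eta=-1$ is missing from [SS, §11.2], where all $x_{i,i+1}$ are normalized to $-1$. Its imaginary root spaces have dimension $(n-1|n)$ rather than $(n-1|n-1)$.
2. The data defining $\mathfrak q^X(A_2^{(2)})$ and $\mathfrak q^X_\bullet(A_2^{(2)})$ are not integrable (Proposition 3 and Lemma 2), so they are not QKM. I make no claim about their growth.

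The fourth row realizes $\mathfrak q^X(A_1^{(1)})$. The last two rows prove the announced identification of $\mathfrak q^\pm_{(2,2)}$, modulo centres.

The identities in §2 and the constraint at $a_{ij}=-1$ build on [SS, §§7–8]. Binary quadratic forms were used as hyperbolic roots by Feingold and Frenkel [FF]. The polynomial $\mathfrak{gl}(n|n)$-version of $\mathcal L_n$ underlies Nazarov's queer Yangian [N].

## 2. Structure constants

### 2.1. Definitions

A *Cartan datum* consists of:

- a finite-dimensional Lie superalgebra $\mathfrak h=\mathfrak t\oplus\mathfrak h_{\bar1}$ whose even part $\mathfrak t$ is central;
- linearly independent weights $\alpha_1,\dots,\alpha_n\in\mathfrak t^*$;
- $\mathfrak h$-modules $\mathfrak g_{\pm\alpha_i}$ of weights $\pm\alpha_i$;
- nondegenerate equivariant pairings $\mathfrak g_{\alpha_i}\otimes\mathfrak g_{-\alpha_i}\to\mathfrak h$, with images $\mathfrak h_i$. For irreducible modules, nondegenerate means nonzero.

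Impose these brackets and $[\mathfrak g_{\alpha_i},\mathfrak g_{-\alpha_j}]=0$ for $i\ne j$. Dividing by the largest ideal that meets $\mathfrak h$ trivially gives $\mathfrak g$. The datum is *QKM* if:

1. It is integrable: $(\operatorname{ad}\mathfrak g_\alpha)^N\mathfrak g_\beta=0$ for all $\alpha,\beta\in\{\pm\alpha_1,\dots,\pm\alpha_n\}$ and large $N$.
2. $[\mathfrak h_i,\mathfrak g_{\alpha_j}]=0$ implies $[\mathfrak h_j,\mathfrak g_{\alpha_i}]=0$.
3. Each form $\alpha_i([\cdot,\cdot])$ on $\mathfrak h_{\bar1}$ has rank $2$.
4. Each $\mathfrak g_{\alpha_i}$ is irreducible, and $\mathfrak g_{-\alpha_i}$ is its twist by the automorphism $(-1)\oplus(-\sqrt{-1})$ of $\mathfrak h$.
5. $\mathfrak h_i\not\subset\sum_{j\ne i}\mathfrak h_j$ for each $i$.

We use three facts from [SS, §3], none of which needs integrability.

- **(F1)** $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ is graded by the root lattice. The spaces $\mathfrak g_{\pm\alpha_i}$ embed in $\mathfrak g$ and generate $\mathfrak n^\pm$.
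- **(F2)** An element of $\mathfrak n^\pm$ commuting with all $\mathfrak g_{\mp\alpha_i}$ is zero.
- **(F3)** Under conditions 3 and 4, an automorphism exchanges $\mathfrak g_\beta$ and $\mathfrak g_{-\beta}$ for all $\beta$.

### 2.2. The basic identity

Conditions 3 and 4 say that there are bases $e_i,E_i$ of $\mathfrak g_{\alpha_i}$ and $f_i,F_i$ of $\mathfrak g_{-\alpha_i}$, with $e_i,f_i$ even and $E_i,F_i$ odd, and linearly independent forms $x_i,y_i\in\mathfrak h_{\bar1}^*$, such that for $T\in\mathfrak h_{\bar1}$
$$
\begin{aligned}
[T,e_i]&=x_i(T)E_i,& [T,E_i]&=y_i(T)e_i,\\
[T,f_i]&=-x_i(T)F_i,& [T,F_i]&=y_i(T)f_i.
\end{aligned}\tag{1}
$$
In particular, $\alpha_i([T,T'])=x_i(T)y_i(T')+y_i(T)x_i(T')$.

Put $h_i=[e_i,f_i]$, $c_i=[E_i,F_i]$ and $H_i=[E_i,f_i]$. Applying $T$ to the four basis tensors shows that equivariance of the pairing is equivalent to
$$[e_i,F_i]=H_i,\qquad [T,H_i]=x_i(T)c_i+y_i(T)h_i.\tag{2}$$
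Write $x_{ij}=x_j(H_i)$, $y_{ij}=y_j(H_i)$ and $a_{ij}=\alpha_j(h_i)$. Applying $\alpha_j$ to (2) gives an identity of linear forms:
$$y_{ij}x_j+x_{ij}y_j=\alpha_j(c_i)x_i+a_{ij}y_i.\tag{3}$$
For $j=i$ it gives $x_{ii}=a_{ii}$ and $y_{ii}=\alpha_i(c_i)$.

By integrability, $M_{ij}=\bigoplus_r\mathfrak g_{\alpha_j+r\alpha_i}$ is finite-dimensional. There are two kinds of vertex.

*Even vertices* are those with $a_{ii}\ne0$; this is type $Tak(\mathfrak{sl}(2))$. Normalize $a_{ii}=2$. By $\mathfrak{sl}_2$-theory, the even part of $\mathfrak g_{2\alpha_i}$ is $[e_i,\mathbb Ce_i]=0$. Hence $0=[f_i,[E_i,E_i]]=-2y_{ii}e_i$, and $y_{ii}=0$.

*Odd vertices* are the others. Here the commutator $h_i$ acts on $M_{ij}$ by a scalar and has trace zero, so $\alpha_j(h_i)=0$ for all $j$. At odd vertices we now interchange the names
$$e_i\leftrightarrow E_i,\qquad f_i\leftrightarrow F_i,\qquad h_i\leftrightarrow c_i,\qquad x_i\leftrightarrow y_i.$$
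This preserves (2), (3) and the first line of (1). Afterwards $y_{ii}=0$ and $\alpha_j(c_i)=0$ for all $j$. We normalize $a_{ii}\in\{0,2\}$.

Evaluating (3) at $H_i$ gives $2x_{ij}y_{ij}=a_{ii}\alpha_j(c_i)$. So in all cases $\alpha_j(c_i)=x_{ij}y_{ij}$, and this number vanishes when $i$ is odd. Thus
$$y_{ij}x_j+x_{ij}y_j=x_{ij}y_{ij}\,x_i+a_{ij}\,y_i.\tag{$R_{ij}$}$$

Let $j\neq i$. If $i$ is even, then $a_{ij}\in\mathbb Z_{\le0}$. If $i$ is odd and $a_{ii}=2$, then $[e_i,e_i]$ and $[f_i,f_i]$ generate an $\mathfrak{sl}_2$ with coroot $h_i/2$, so $a_{ij}\in2\mathbb Z_{\le0}$.

Moreover,
$$a_{ij}=0\iff x_{ij}=y_{ij}=0.$$
The implication $\Leftarrow$ follows from $(R_{ij})$, as does $\Rightarrow$ for odd $i$. For even $i$, the equality $a_{ij}=0$ forces $M_{ij}=\mathfrak g_{\alpha_j}$, which is then killed by $H_i=[E_i,f_i]$. By condition 2, the relation $a_{ij}\neq0$ is symmetric. It defines the edges of the diagram.

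Put $p_{ij}=x_{ij}x_{ji}$. Evaluating $(R_{ij})$ at $H_j$ gives
$$(a_{jj}-p_{ij})\,y_{ij}=a_{ij}\,y_{ji}.\tag{4}$$
On an edge, therefore, $y_{ij}=0$ if and only if $y_{ji}=0$. Call such an edge a *Y-edge*. On a Y-edge, $(R_{ij})$ and $(R_{ji})$ give
$$\mathbb Cy_i=\mathbb Cy_j,\qquad p_{ij}=a_{ij}a_{ji}.\tag{5}$$
On any other edge, (4) and its transpose give
$$(a_{ii}-p_{ij})(a_{jj}-p_{ij})=a_{ij}a_{ji}.\tag{6}$$

### 2.3. The matrices determine the core

Suppose all vertices are even. Multiplying $E_i,F_i$ by $\lambda_i\ne0$ has the effect
$$x_{ij}\mapsto\lambda_i\lambda_j^{-1}x_{ij},\qquad y_{ij}\mapsto\lambda_i\lambda_jy_{ij}.$$
We call this *rescaling*.

Let $L$ be a Lie superalgebra graded by the root lattice. A *family of type $(A,X,Y)$* in $L$ consists of nonzero elements $e_i,E_i,f_i,F_i$, with the above degrees and parities, such that:

- positive and negative generators with different indices commute;
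- $[E_i,f_i]=[e_i,F_i]$;
- $h_i$ and $c_i$ act on the generators of degree $\pm\alpha_j$ by $\pm a_{ij}$ and $\pm x_{ij}y_{ij}$;
- $H_i$ acts on them as in (1), with coefficients $x_{ij},y_{ij}$.

Call $L$ *minimal* if every nonzero graded ideal meets some $L_{\pm\alpha_i}$.

**Lemma 1.** The core is minimal. Two minimal algebras generated by families of the same type are isomorphic as graded algebras. Consequently, QKM algebras with only even vertices are equivalent if and only if their matrices agree up to rescaling.

*Proof.* Let $\mathfrak g'$ be generated by the root spaces. Its centre lies in degree $0$, by (F2). A graded ideal of $\mathfrak g'$ missing all $\mathfrak g_{\pm\alpha_i}$ misses $\mathfrak n^\pm$, by (F2) and induction on height. It then commutes with the generators and is central. So the core is minimal.

Given two minimal algebras $L,L'$ generated by families of the same type, let $D\subset L\oplus L'$ be generated by the diagonal family. The relations give $D=D^-+D_0+D^+$, where $D^\pm$ is generated by the positive or negative generators. Hence $D_{\pm\alpha_i}$ projects injectively to $L$. The kernel of $D\to L$ is therefore a graded ideal of $L'$ missing every $L'_{\pm\alpha_i}$, so it is zero. By symmetry, $L\cong D\cong L'$.

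Conversely, a graded isomorphism of cores multiplies $e_i,E_i,f_i,F_i$ by scalars. The relations $a_{ii}=2$ and $[E_i,f_i]=[e_i,F_i]\ne0$ force these to be $\mu_i,\ \mu_i\lambda_i,\ \mu_i^{-1},\ \mu_i^{-1}\lambda_i$. The $\mu_i$ do not affect the matrices. ∎

## 3. Integrability

**Lemma 2.** Every edge at an odd vertex is a Y-edge.

*Proof.* We start with an observation about an edge $kl$. Let $\beta\in\{\alpha_k,2\alpha_k\}$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\mathfrak g_\beta$, $f\in\mathfrak g_{-\beta}$ and $\alpha_l(h)=-1$. Let $E\in\mathfrak g_\beta$ be odd and nonzero, with $[E,f]=\kappa H_k$ for a scalar $\kappa$.

By $\mathfrak{sl}_2$-theory, $\mathfrak g_{\alpha_l+2\beta}=0$. Applying $f$ to $[e,[E,e_l]]=0$ gives
$$[E,e_l]+\kappa x_{kl}[e,E_l]=0.$$
Now apply $f_l$. The first term becomes $\pm\beta(h_l)E\ne0$, so
$$x_{kl}\,[H_l,e]\ne0.\tag{7}$$

Suppose $i$ is odd and $y_{ij}\neq0$. Then $x_{ij}=0$, so (6) gives $a_{ii}=a_{jj}=2$ and $a_{ij}a_{ji}=4$. Hence $a_{ij}\in\{-2,-4\}$.

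If $a_{ij}=-2$, take $(k,l)=(i,j)$, $\beta=2\alpha_i$ and $E=[e_i,E_i]$. We have $[f_i,E]=4E_i$ and $[[f_i,f_i],E]=-8H_i$, so the observation applies.

If $a_{ij}=-4$, then $a_{ji}=-1$ and $j$ is even. Take $(k,l)=(j,i)$, $e=e_j$ and $E=E_j$.

In both cases (7) gives $x_{ij}\ne0$, a contradiction. ∎

A *system* consists of a generalized Cartan matrix $A$, a finite-dimensional space $V$, vectors $v_i\in V$, and linearly independent pairs $x_i,y_i\in V^*$. With $x_{ij}=x_j(v_i)$ and $y_{ij}=y_j(v_i)$, we require:

- $x_{ii}=2$ and $y_{ii}=0$;
- all the identities $(R_{ij})$ hold;
- $a_{ij}=0$ implies $x_{ij}=y_{ij}=0$.

A QKM datum with only even vertices gives a system with $V=\mathfrak h_{\bar1}$ and $v_i=H_i$. Equations (4)–(6) hold in every system.

**Proposition 3.** The matrices of a system come from a QKM datum if and only if
$$a_{ij}=-1\quad\Longrightarrow\quad y_{ij}=0\ \text{ or }\ (a_{ji}=-1\text{ and }p_{ij}=1).\tag{I}$$

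*Proof.* Given a system, take $\mathfrak t=\mathbb C^n$ with coordinates $\alpha_j$, and $\mathfrak h_{\bar1}=V\oplus\mathbb C^n$. Extend $x_j,y_j$ by zero on the second summand, and define
$$\alpha_j([T,T'])=x_j(T)y_j(T')+y_j(T)x_j(T').$$
Define the modules by (1). Define the pairings by
$$\alpha_j(h_i)=a_{ij},\qquad \alpha_j(c_i)=x_{ij}y_{ij},\qquad [E_i,f_i]=[e_i,F_i]=(v_i,\varepsilon_i),$$
where the $\varepsilon_i$ are the standard basis vectors. The identities $(R_{ij})$ give (2). We obtain a Cartan datum satisfying conditions 2–5.

It remains to show that any datum satisfying conditions 2–5 and having these matrices is integrable exactly when (I) holds.

Fix $i$ and drop it from the notation for generators. Since $x_{ii}=2$ and $y_{ii}=0$, both $f$ and $F$ kill $[e,E]$ and $[E,E]$. By (F2), $\mathfrak g_{2\alpha_i}=0$. As adjoint operators, therefore,
$$eE=Ee,\qquad E^2=0,\qquad H^2=c,\qquad He^r=e^rH+2re^{r-1}E.$$

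Fix $j\ne i$ and put $m=-a_{ij}$. If $m=0$, then (F2) gives $[\mathfrak g_{\alpha_i},\mathfrak g_{\alpha_j}]=0$. Suppose $m\ge1$. For $v\in\mathfrak g_{\alpha_j}$ we have $fv=Fv=0$, and commuting operators gives
$$
\begin{aligned}
fe^rv&=r(m-r+1)e^{r-1}v,\\
Fe^rv&=-re^{r-1}Hv-r(r-1)e^{r-2}Ev,\\
fe^rEv&=-e^rHv+r(m-r-1)e^{r-1}Ev,\\
Fe^rEv&=e^rH^2v+re^{r-1}EHv.
\end{aligned}
$$
Set $w(v)=e^mHv+me^{m-1}Ev$. These formulas yield
$$fw(v)=Fw(v)=0,\qquad fe^{m+1}v=0,\qquad Fe^{m+1}v=-(m+1)w(v).$$

We claim that $M_{ij}$ is finite-dimensional if and only if $w$ vanishes identically. If $M_{ij}$ is finite-dimensional, then $e^{m+1}v=0$, so $w(v)=0$.

Conversely, suppose $w=0$. Then $e^{m+1}v$ is killed by all negative generators; for those of index $j$, use $\mathfrak g_{(m+1)\alpha_i}=0$. So $e^{m+1}v=0$ for all $v$. Next, $ew(v)=0$ gives $e^mEv=0$. These two kinds of vector span $\mathfrak g_{\alpha_j+(m+1)\alpha_i}$, which proves the claim.

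If $m\ge2$, then $[\mathfrak g_{-\alpha_j},w(v)]\subset\mathfrak g_{m\alpha_i}=0$. So $w=0$ automatically, by (F2).

If $m=1$, then
$$w(e_j)=x_{ij}[e_i,E_j]+[E_i,e_j],\qquad w(E_j)=y_{ij}[e_i,e_j]+[E_i,E_j],$$
and
$$
\begin{aligned}
[f_j,w(e_j)]&=(p_{ij}+a_{ji})E_i,& [F_j,w(e_j)]&=y_{ji}(1-p_{ij})e_i,\\
[f_j,w(E_j)]&=(a_{ji}y_{ij}-y_{ji})e_i,& [F_j,w(E_j)]&=x_{ji}(y_{ij}+y_{ji})E_i.
\end{aligned}
$$
By (F2), $w=0$ exactly when all four brackets vanish. On a Y-edge they vanish by (5). On any other edge, the first two vanish exactly when $p_{ij}=1$ and $a_{ji}=-1$. In that case (4) gives $y_{ij}=-y_{ji}$, so the other two vanish as well.

Integrability for the remaining pairs of roots follows from (F3) and $\mathfrak g_{\pm2\alpha_i}=0$. ∎

## 4. The global dichotomy

Let $\mathfrak g$ be QKM with $Y\ne0$. By (5):

$(*)$ If $jk$ is a Y-edge and $y_{ij}\ne0$, then $y_{ik}\neq0$.

Thus the set of vertices lying on a non-Y edge is closed under adjacency. By connectedness it contains every vertex. By Lemma 2, **all vertices are even**.

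Call a non-Y edge a *Q-edge* if $p_{ij}=1$, and a *P-edge* otherwise. On a Q-edge, (6) and (4) give $a_{ij}=a_{ji}=-1$ and $y_{ij}=-y_{ji}$. On a P-edge, (I) gives $a_{ij},a_{ji}\le-2$.

**Lemma 4.** Let $ij$ and $ik$ be distinct Q-edges. Put $u=-y_{ji}/x_{ji}$ and $v=-y_{ki}/x_{ki}$.

1. We have $u\ne v$.
2. If $jk$ is not a P-edge, then $u=-v$, and $jk$ is not a Y-edge.

*Proof.* Rescale at $j$ and $k$ so that $x_{ji}=x_{ki}=-1$. This leaves $u,v$ unchanged, and gives
$$x_{ij}=x_{ik}=-1,\qquad y_{ji}=u=-y_{ij},\qquad y_{ki}=v=-y_{ik}.$$
Put $x=x_{jk}$ and $x'=x_{kj}$. Evaluate $(R_{ik})$ at $H_j$ and $(R_{jk})$ at $H_i$, and then interchange $j$ and $k$. We obtain
$$
\begin{aligned}
y_{jk}&=u+v-vx,& ua_{jk}&=u+v-xy_{jk},\\
y_{kj}&=u+v-ux',& va_{kj}&=u+v-x'y_{kj}.
\end{aligned}\tag{8}
$$
Since $a_{jk},a_{kj}\le0$, the equation $(a_{jk}-1)(a_{kj}-1)=1$ forces $a_{jk}=a_{kj}=0$. We use this twice.

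(1) Suppose $u=v$, and put $s=x-1$ and $s'=x'-1$. Then (8) reads
$$y_{jk}=u(1-s),\quad a_{jk}=1+s^2,\quad y_{kj}=u(1-s'),\quad a_{kj}=1+s'^2.$$
Substitution in (4) gives $s(ss'-1)=0$. Since $a_{jk}\le0$, we have $s\neq0$, so $ss'=1$. Thus $(a_{jk}-1)(a_{kj}-1)=1$, and $a_{jk}=0$. But then $x=0$, so $a_{jk}=1+s^2=2$, a contradiction.

(2) If $y_{jk}=y_{kj}=0$, then (8) gives $a_{jk}-1=v/u$ and $a_{kj}-1=u/v$. Hence $a_{jk}=0$ and $u=-v$.

Otherwise $jk$ is a Q-edge. Put $y=y_{jk}=-y_{kj}$. The second equation of (8) gives $xy=2u+v$. The third, multiplied by $x$, gives $-xy=(u+v)x-u$. Adding, we get $(u+v)(x+1)=0$. If $x=-1$, the first two equations give $y=u+2v=-(2u+v)$. In either case $u+v=0$. ∎

Let $P_i=\langle x_i,y_i\rangle\subset\mathfrak h_{\bar1}^*$.

**Proposition 5.** If there is a P-edge, then all the planes $P_i$ coincide. Otherwise every edge is a Q-edge, and the diagram is a path or a cycle.

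*Proof.* Let $jk$ be a P-edge. By $(R_{jk})$ and $(R_{kj})$, the plane $P_j$ contains
$$y_{jk}x_k+x_{jk}y_k\qquad\text{and}\qquad x_{kj}y_{kj}x_k+a_{kj}y_k.$$
By (4), the determinant of their coefficients is
$$a_{kj}y_{jk}-p_{jk}y_{kj}=2(1-p_{jk})y_{kj}\ne0.$$
So $P_j=P_k$. Call this plane $P$.

Suppose not all the planes equal $P$. By connectedness, some vertex $i$ with $P_i\neq P$ is adjacent to a vertex with plane $P$. Then $H_i$ does not annihilate $P$, so $i$ is adjacent to both $j$ and $k$. Neither $ij$ nor $ik$ is a P-edge, by the first paragraph.

By $(R_{ji})$ and $(R_{ki})$, the nonzero forms
$$y_{ji}x_i+x_{ji}y_i\qquad\text{and}\qquad y_{ki}x_i+x_{ki}y_i$$
lie in $P_i\cap P$, so they are proportional. Hence $ij$ and $ik$ are both Y-edges or both Q-edges. In the first case (5) gives $\mathbb Cy_j=\mathbb Cy_k$, so $y_{jk}=0$, which is false. In the second case the proportionality contradicts Lemma 4(1). So all the planes coincide.

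Now suppose there is no P-edge. If $jk$ were a Y-edge, choose a Q-edge $ij$. By $(*)$, $ik$ would also be a Q-edge, contrary to Lemma 4(2). So all edges are Q-edges. By Lemma 4(2), any two neighbours $j,k$ of a vertex $i$ satisfy
$$y_{ji}/x_{ji}=-\,y_{ki}/x_{ki}\ne0.\tag{9}$$
Three nonzero numbers cannot be pairwise opposite, so every vertex has at most two neighbours. ∎

## 5. Proofs of Theorem A and Corollary B

By Lemma 1, we must count the possible matrices up to rescaling.

### 5.1. All edges are Q-edges

Number the vertices consecutively. Rescale so that $x_{i,i+1}=x_{i+1,i}=-1$ for $1\le i<n$. A further rescaling with all $\lambda_i$ equal gives $y_{21}=1$. Then (9) yields
$$y_{i+1,i}=1,\qquad y_{i,i+1}=-1\qquad(1\le i<n).$$
So a path carries at most one class.

For a cycle, $x_{n1}=-\eta$ and $x_{1n}=-\eta^{-1}$. Equation (9) at vertex $1$ gives $y_{n1}=-\eta$, and hence $y_{1n}=\eta$. At vertex $n$ it gives $\eta^2=1$. Since $\eta$ is invariant under rescaling, a cycle carries at most two classes, distinguished by $\eta=\pm1$.

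All these classes are constructed in §6.1. This gives case (a).

### 5.2. A P-edge, with $n=2$

Here $a_{12},a_{21}\le-2$. By (6) and (4),
$$p_{12}=2\pm\sqrt{a_{12}a_{21}},\qquad y_{21}=(2-p_{12})\,y_{12}/a_{12}\neq0.$$

Conversely, any such numbers define a system on the space with basis $v_1,v_2$. The forms $x_i,y_i$ are independent because $y_{12}y_{21}\neq0$. The identity $(R_{ij})$ is trivial at $v_i$ and is (4) at $v_j$. Condition (I) is vacuous, so Proposition 3 applies.

Rescaling multiplies $x_{12}$ and $y_{12}$ by independent nonzero scalars. Thus each nonzero value of $p_{12}$ gives exactly one class. The value $p_{12}=0$ occurs only for $a_{12}=a_{21}=-2$. It gives three classes, according to which of $x_{12},x_{21}$ vanish. This gives case (b).

### 5.3. A P-edge, with $n\ge3$

By Proposition 5, we may divide $\mathfrak h_{\bar1}$ by the annihilator of the common plane. We get a system with $\dim V=2$. Since $v_i\ne0$ and $x_j,y_j$ form a basis of $V^*$, no entry of $A$ is zero.

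Put $q_i=x_iy_i$ and $\ell_i=\mathbb Cv_i$. For given $i,j$, write
$$x_j=\mathsf a x_i+\mathsf b y_i,\qquad y_j=\mathsf c x_i+\mathsf d y_i .$$
Then $x_{ij}=2\mathsf a$ and $y_{ij}=2\mathsf c$. The coefficients of $x_i$ in $(R_{ij})$ agree automatically. Comparing the coefficients of $y_i$, we see that $(R_{ij})$ is *equivalent* to
$$a_{ij}=2(\mathsf{ad}+\mathsf{bc})=2(q_i,q_j)/(q_i,q_i).\tag{10}$$
So the system gives a marked quadratic realization of $A$.

Conversely, take a marked quadratic realization of a generalized Cartan matrix with no zero entry. Choose $0\neq v_i\in\ell_i$. There is a unique factorization $q_i=x_iy_i$ with $x_i(v_i)=2$ and $y_i(v_i)=0$. By (10), this is a system. Changing the choice of the $v_i$ is exactly rescaling.

Note that $y_{ij}=0$ if and only if $\ell_i=\ell_j$. If $Y\neq0$, the $v_i$ span $V$, so $X$ and $Y$ determine the system up to isomorphism. Hence the matrices of two-dimensional systems with $Y\neq0$, up to rescaling, correspond bijectively to marked realizations with the $\ell_i$ not all equal, up to $GL_2$.

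Next, $\mathsf{ad}-\mathsf{bc}=d_j/d_i$ and $x_{ji}=2\mathsf d\,d_i/d_j$. Therefore
$$p_{ij}=2+a_{ij}\,d_i/d_j,\qquad a_{ji}/a_{ij}=d_i^2/d_j^2.\tag{11}$$
When $a_{ij}=-1$, the condition "$a_{ji}=-1$ and $p_{ij}=1$" is thus equivalent to $d_i=d_j$. So (I) is exactly admissibility.

By (10), $A$ is symmetrizable of rank at most $3$. Consider a P-edge and any third vertex. The normalized Gram matrix of these three vertices has diagonal entries $1$ and off-diagonal entries $-g_1,-g_2,-g_3$. Each $g_r$ has the form $\frac12\sqrt{a_{ij}a_{ji}}>0$, and the one belonging to the P-edge is at least $1$. The determinant is
$$1-g_1^2-g_2^2-g_3^2-2g_1g_2g_3<0.$$
So $A$ has rank exactly $3$.

Finally, let $A$ be any matrix as in (c). Its symmetrization is the Gram matrix of vectors spanning a nondegenerate three-dimensional space, and these vectors are unique up to similitude. Every similitude of the space of binary quadratic forms comes from $GL_2(\mathbb C)$, because $SL_2\to SO_3$ is onto and scalar matrices induce all nonzero scalars. Only $\pm1$ act trivially.

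Hence $A$ has a quadratic realization, unique up to $GL_2$, and its stabilizer fixes every marking. The $q_i$ span all binary quadratic forms, so they have no common zero. Every marking therefore has $Y\neq0$. By Proposition 3, the classes correspond exactly to the admissible markings. This gives case (c).

### 5.4. Simplicity

In case (c), and in case (b) with $a_{12}a_{21}>4$, the matrix $A$ is of indefinite type. By [K3, Theorem 4.3], there is $h\in\sum\mathbb Qh_i$ such that all $\alpha_j(h)$ are positive integers. Any nonzero ideal $I$ of $\mathfrak g^\circ$ is graded by $\operatorname{ad}h$.

Suppose $I$ has no nonzero element of degree $0$. Choose a nonzero homogeneous $z\in I$ of least absolute degree, say $z\in\mathfrak n^+$. Its brackets with the negative generators lie in $I$ and in nonnegative degrees smaller than that of $z$. So they vanish. The height-one components of $z$ are then zero, since $H_i\ne0$ in the core. Its other components vanish by (F2). This is a contradiction.

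So $I$ contains a nonzero element of degree $0$, which acts nontrivially on some generator. Hence $I$ meets some $\mathfrak g_{\pm\alpha_i}$, and so contains $H_i$. Choose $j$ with $y_{ij}\ne0$. Then $e_j\in I$, and so $h_j\in I$. Since $A$ has no zero entry, $I$ contains all the generators. This proves Theorem A. ∎

### 5.5. Proof of Corollary B

Q-edges are uncoupled. In case (b), so is the class with $p_{12}=2+\sqrt{a_{12}a_{21}}$.

In case (c), no edge is $X$-coupled. Otherwise $x_j\in\mathbb Cy_i$ and $x_i\in\mathbb Cy_j$, so $q_j$ is a multiple of $q_i$. The multiple is negative since $a_{ij}<0$. For a third vertex $k$, the entries $a_{ki}$ and $a_{kj}$ would then have opposite signs. So a class in (c) is completely uncoupled exactly when the $\ell_i$ are distinct.

If the $\ell_i$ are distinct, admissibility and (11) show that $a_{ij}=-1$ implies $a_{ji}=-1$.

Conversely, assume this implication. By (11), we may choose the marking so that all ratios $d_i/d_j$ are positive. This marking is admissible. If $\ell_i=\ell_j$ for some $i\ne j$, then $\mathsf c=0$ in §5.3, so $d_j/d_i=\mathsf{ad}=a_{ij}/2<0$, which is false. So the class is completely uncoupled.

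For the example, take
$$q_j=(s_1-js_2)\bigl(s_1-(j+1)s_2\bigr),\qquad 1\le j\le n.$$
These forms span a three-dimensional space and realize $a_{ij}=2-4(i-j)^2$. The marking $\ell_j=[j:1]$ is completely uncoupled. With $v_i=-2(i,1)$, its matrices are
$$x_{ij}=2(j-i+1),\qquad y_{ij}=2(j-i).$$
Changing $\ell_1$ to $[2:1]$ makes the edge $12$ $Y$-coupled and leaves all other edges uncoupled. ∎

## 6. Proof of Theorem C

The Lie algebra generated by the $e_i$ maps onto the positive part of the Kac–Moody algebra $\mathfrak g(A)$. By [K1], $\mathfrak g(A)$ has finite growth only if $A$ is of finite or affine type. Theorem A then leaves only the six rows of the table. It remains to identify their cores. The listed algebras have graded pieces of bounded dimension, so they have finite growth.

Write $\delta=\sum_i\alpha_i$.

**Lemma 6.** Let $A$ have type $A^{(1)}_{n-1}$, and let $L$ contain a family of type $(A,X,Y)$. Assume that:

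- $h_i$ acts on $L_\beta$ by $\beta(h_i)$;
- each degree occurring in $L$ is a real root or lies in $\mathbb Z\delta$;
- the real root spaces have dimension $(1|1)$ and generate $L$;
- $L$ has zero centre.

Then $L$ is minimal and is generated by the family.

*Proof.* The operators $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$ are nilpotent. Their exponentials give the usual automorphisms lifting the simple reflections. These preserve every ideal, and also the subalgebra generated by the family. That subalgebra therefore contains all real root spaces, so it is $L$.

Likewise, a graded ideal missing the $L_{\pm\alpha_i}$ misses all real root spaces. Since a real root plus a multiple of $\delta$ is a real root, the ideal commutes with all real root spaces. It is central, hence zero. ∎

In each model below, the degree-zero subalgebra has central even part. We exhibit generators satisfying (1), with $x_{ii}=2$ and $y_{ii}=0$. The Jacobi identity then gives (2) and $(R_{ij})$, as in §2. By Lemma 1, it suffices to read off the class and check the hypotheses of Lemma 6.

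### 6.1. Matrix models

For $\eta=\pm1$, let $R_\eta$ be the associative superalgebra generated by an odd element $\xi$ and an invertible even element $t$, with
$$\xi^2=1,\qquad t\xi=\eta\,\xi t.$$
Assume $n\ge3$, or $n=2$ and $\eta=-1$. In $\operatorname{Mat}_n(R_\eta)$, with matrix units $u_{ij}$, set
$$(e_i,E_i,f_i,F_i)=(u_{i,i+1},\ \xi u_{i,i+1},\ u_{i+1,i},\ \xi u_{i+1,i})\qquad(i<n),$$
$$(e_n,E_n,f_n,F_n)=(tu_{n1},\ \xi tu_{n1},\ t^{-1}u_{1n},\ t^{-1}\xi u_{1n}).$$
Use the usual affine grading, with $\deg t=\delta$ and $\deg\xi=0$.

For $T=\xi\operatorname{diag}(z_1,\dots,z_n)$, formula (1) holds with
$$x_i=z_i-z_{i+1},\qquad y_i=z_i+z_{i+1},\qquad\text{where } z_{n+1}:=\eta z_1.$$
The coroots are $h_i=u_{ii}-u_{i+1,i+1}$, with indices modulo $n$, and
$$H_i=\xi h_i\quad(i<n),\qquad H_n=\xi(u_{nn}-\eta u_{11}).$$

For $n\ge3$ we get a system with exactly the cycle matrices of §5.1. It satisfies (I), so Proposition 3 proves that both classes exist. For $n=2$ and $\eta=-1$ we get $x_{12}=x_{21}=0$ and $y_{12}=-2$, which is the $X$-coupled class.

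Omitting the vertex $n$ gives the path class of type $A_{n-1}$, for $n\geq3$. The remaining generators generate $\mathfrak{psq}(n)$ modulo scalars. This algebra is simple [K2], so it is the core.

Now $\operatorname{Mat}_n(R_1)=\mathfrak q(n)\otimes\mathbb C[t^{\pm1}]$. For $\eta=-1$, the assignment
$$\xi\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad t\mapsto t\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
identifies $\operatorname{Mat}_n(R_{-1})$ with the $\sigma$-twisted loop algebra of $\mathfrak{gl}(n|n)$. Our family therefore descends to $L=\mathfrak{psq}(n)\otimes\mathbb C[t^{\pm1}]$ or to $L=\mathcal L_n$, respectively.

In both cases $L$ is the loop algebra of a simple superalgebra $S$ [K2], twisted by an automorphism of order $N\in\{1,2\}$. Evaluation at $t=1$ maps $L$ onto $S$ and is injective in each $t$-degree. So $L$ has zero centre.

The subalgebra generated by the real root spaces is normalized by every $L_{r\delta}$, so it is a graded ideal. It is stable under multiplication by $t^{\pm N}$, and it maps onto $S$ because $S$ is simple. Hence it equals $L$.

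Lemma 6 now gives rows two to four of the table.

### 6.2. Contact models

Let $\phi,\psi,\zeta,\chi$ be odd variables. Put $D=t\partial_t$, and let $\Delta$ multiply a monomial of Grassmann degree $k$ by $2-k$. In suitable coordinates, the contact bracket [KL, MMZ] on $\mathbb C[t^{\pm1}]\otimes\Lambda(\phi,\psi,\zeta,\chi)$ is
$$
[a,b]=\Delta a\cdot Db-Da\cdot\Delta b-(-1)^{|a|}\bigl(\partial_\phi a\,\partial_\psi b+\partial_\psi a\,\partial_\phi b+\partial_\zeta a\,\partial_\zeta b+\partial_\chi a\,\partial_\chi b\bigr).
$$
The algebra $K(3)$ consists of the functions independent of $\chi$. The algebra $K^{(2)}(4)$ consists of the functions invariant under $(t,\chi)\mapsto(-t,-\chi)$.

A monomial of $t$-degree $r$, with $\kappa=\deg_\phi-\deg_\psi$, is given degree $\kappa\alpha_1+r\delta$. In both algebras the real root spaces have dimension $(1|1)$, and the degree-zero part is $\langle1,\phi\psi,\zeta,\phi\psi\zeta\rangle$.

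For $T=z_1\zeta+z_2\phi\psi\zeta$ and a monomial $b$ with $\kappa=\pm1$, the bracket formula gives
$$[T,b]=(rz_1+\kappa z_2)\,\zeta b+z_1\partial_\zeta b.$$
So (1) holds for the following elements. The column $H_i$ is computed from $[E_i,f_i]$.

| | $e_i$ | $E_i$ | $f_i$ | $F_i$ | $H_i$ | $(x_i,y_i)$ |
|---|---|---|---|---|---|---|
| $i=1$, both algebras | $\zeta\phi$ | $\phi$ | $-2\zeta\psi$ | $2\psi$ | $2\zeta$ | $(z_1,z_2)$ |
| $i=2$, $K(3)$ | $t\zeta\psi$ | $t\psi$ | $-2t^{-1}\zeta\phi$ | $2t^{-1}\phi$ | $2\zeta+2\phi\psi\zeta$ | $(z_1,z_1-z_2)$ |
| $i=2$, $K^{(2)}(4)$ | $t\chi\psi$ | $t\zeta\chi\psi$ | $-2t^{-1}\chi\phi$ | $-2t^{-1}\zeta\chi\phi$ | $-2\phi\psi\zeta$ | $(z_1-z_2,z_1)$ |

In both algebras $h_1=-h_2=2\phi\psi$, and $h_1$ acts by $2\kappa$. So $A$ has type $A_1^{(1)}$. Also $y_{12}=2$. The pair $(x_{12},x_{21})$ is $(2,2)$ for $K(3)$ and $(2,0)$ for $K^{(2)}(4)$. These are the last two classes in Theorem C.

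It remains to check the last two hypotheses of Lemma 6. Let $b,b'$ be elements of the algebra that are independent of $\phi$ and $\psi$. Then
$$[\phi,\psi b]=b+\phi\psi\,Db,\qquad [\psi,\phi b]=b-\phi\psi\,Db.$$
These brackets, together with $h_1$ and $H_2$, span the part with $\kappa=0$. So the real root spaces generate the algebra.

A central element commutes with $h_1$, so it has the form $b+\phi\psi b'$. We have
$$[\phi,b+\phi\psi b']=\phi(Db-b'),\qquad [\psi,b+\phi\psi b']=\psi(Db+b').$$
Hence $b'=0$ and $b\in\langle1,\zeta\rangle$. Since $1$ and $\zeta$ have different parities and neither is central, the centre is zero. Lemma 6 applies, and Theorem C follows. ∎

## References

[FF] A. Feingold and I. Frenkel, *A hyperbolic Kac–Moody algebra and the theory of Siegel modular forms of genus 2*, Math. Ann. 263 (1983), 87–144.

[K1] V. Kac, *Simple irreducible graded Lie algebras of finite growth*, Math. USSR Izv. 2 (1968), 1271–1311.

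[K2] V. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[K3] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[KL] V. Kac and J. van de Leur, *On classification of superconformal algebras*, in *Strings '88*, World Scientific, 1989.

[MMZ] C. Martínez, O. Mathieu and E. Zelmanov, *Cuspidal modules over superconformal algebras of rank $\ge1$*, arXiv:2505.20974.

[N] M. Nazarov, *Yangian of the queer Lie superalgebra*, arXiv:math/9902146.

[SS] A. Sherman and L. Silberberg, *A queer Kac–Moody construction*, arXiv:2309.09559.
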